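\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ot}{\overline{\theta}}
\newcommand{\vo}{v_{\mathrm{ol}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic values for nonexpansive stochastic control systems\\ under partial observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
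\maketitle

\begin{abstract}
For a fully observed control system, nonexpansivity makes the normalized discounted value $\lambda V_\lambda$ converge as $\lambda\to0$, with no ergodicity assumption. We ask whether this remains true when the controller only sees a function of the state in white noise. The answer depends on the constant $K_z$ in the nonexpansivity condition of Li and Zhao. If $K_z>0$, however small, then the limit value and the uniform value exist for every initial law and every Lipschitz observation function, and we give a representation formula. The diffusion coefficient may be controlled and degenerate, the filter need not be stable, and the family $\{\lambda V_\lambda\}$ need not be equicontinuous. If $K_z=0$, which is the condition of Buckdahn, Goreac and Quincampoix, then the limit value can fail to exist. In our counterexample the coefficients are polynomial and the hidden diffusion is uncontrolled and ergodic, yet $\lambda V_\lambda$ oscillates between almost the value under full information and the value under no information.
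\end{abstract}

\noindent\textbf{Keywords.} Nonexpansivity condition; partial observation; limit value; uniform value; nonlinear filtering.

\noindent\textbf{AMS Subject classification:} 93E20; 93E11; 60H10

\section{Introduction}

We consider the vanishing discount problem for a stochastic control system whose state is hidden from the controller. The state $X$ and the observation $Y$ obey
\begin{equation}\label{sys}
dX_t=b(X_t,u_t)dt+\sigma(X_t,u_t)dW_t,\qquad dY_t=h(X_t,u_t)dt+dB_t,\qquad X_0\sim\nu,
\end{equation}
where $W$ and $B$ are independent Brownian motions and $X$ stays in a compact convex set $\ot\subset\R^N$. The set $\cU$ of admissible controls consists of the processes adapted to $Y$. The discounted value and the finite horizon value are
\begin{equation}\label{val}
V_\lambda(\nu):=\inf_{u\in\cU}\E\int_0^\infty e^{-\lambda t}f(X_t,u_t)dt,\qquad
V^T(\nu):=\inf_{u\in\cU}\frac1T\,\E\int_0^Tf(X_t,u_t)dt .
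\end{equation}
We want to know when $\lambda V_\lambda$ and $V^T$ converge, as $\lambda\to0$ and $T\to\infty$, and what their limit is.

Under full observation there is a general answer. Quincampoix and Renault \cite{QR} proved that the limit exists for deterministic nonexpansive systems, although it may depend on the initial state. Buckdahn, Goreac and Quincampoix \cite{BGQ} extended this to diffusions, and representation formulas were given in \cite{BLQR}. Li and Zhao \cite{LZ} treated costs defined by backward stochastic differential equations, and \cite{BLZ} deals with games. The condition introduced in \cite{LZ} is stable under Girsanov transformations. When the same control is used at both points, it reads
\begin{equation}\label{LZ}
\langle x-x',b(x,u)-b(x',u)\rangle+\tfrac12|\sigma(x,u)-\sigma(x',u)|^2+K_z|\sigma(x,u)-\sigma(x',u)|\,|x-x'|\le0 .
\end{equation}
For $K_z=0$ this is the condition of \cite{BGQ}. In all these works nonexpansivity is used to make the values equicontinuous.

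Under partial observation, a general answer is known for finitely many hidden states. In that case Rosenberg, Solan and Vieille \cite{RSV} showed that the uniform value always exists; see also Renault \cite{Re}, Venel and Ziliotto \cite{VZ}, and Chatterjee, Saona and Ziliotto \cite{CSZ}. For a continuum of states, the results we know rely on stability, minorization or contraction assumptions which make the limit constant; see Borkar \cite{Bo1,Bo2}, Borkar and Budhiraja \cite{BB}, and Demirci, Kara and Y\"uksel \cite{DKY}. The two theories cannot simply be combined. Two nearby states which stay nearby can still be told apart in the long run, so equicontinuity is lost, even for $b=0$ and $\sigma=0$ (Example \ref{ex:disc}).

The objective of this paper is to decide whether nonexpansivity still gives a limit value. It turns out that the last term of \eqref{LZ} makes the difference.

If $K_z>0$, we prove that $\lambda V_\lambda(\nu)$ and $V^T(\nu)$ converge for every $\nu$ and every Lipschitz $h$, and that the uniform value exists (Theorem \ref{th:main}). The limit is
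\[
w_0(\nu)=\inf_{t\in\mathbb N_0,\ u\in\cU}\E\big[\min\{c_*,\vo(\pi_t)\}\big].
\]
Here $\pi_t$ is the conditional law of $X_t$ given the observations, $\vo$ is the limit value for open-loop controls, and $c_*$ is the least long run cost that one admissible control can guarantee from all initial states at once. So it is nearly optimal to learn for a finite time, and then to discard either all future observations or all past ones.

If $K_z=0$, we show that the limit need not exist (Theorem \ref{th:cex}). The counterexample has polynomial coefficients in $\R^7$, the control enters only the cost, and the law of the hidden state converges as $t\to\infty$. Thus the theorems of \cite{BGQ} and of \cite{RSV} have no common extension to nonexpansive diffusions.

The proof for $K_z>0$ rests on a rigidity property of \eqref{LZ}: wherever $\sigma$ varies, the system contracts in every direction. It follows that in the long run a control either synchronizes all trajectories or switches the noise off, and that the controller can tell which of the two is happening. In the first case the cost is at least $c_*$. In the second case the observations eventually become useless. Several of our tools have earlier versions. Stationary limits of nearly optimal plays are used in \cite{VZ}, restarts in \cite{RSV,CSZ}, and square integrable couplings by Tong and van Handel \cite{TvH} in the study of filter stability. The bound on the variation of posterior probabilities goes back to Aumann and Maschler \cite{AM}.

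The counterexample uses Liouville numbers in the manner of Anosov and Katok \cite{AK}. The closest earlier work is that of van Handel \cite{vH} on the gap in Kunita's paper \cite{Ku}, found in \cite{BCL}. It gives a stationary signal on an infinite product space whose filter is not uniquely ergodic. In our example the time averages of the filtering error themselves diverge.

Section 2 contains the assumptions and the definition of $\vo$ and $c_*$. In Section 3 we derive finite horizon estimates for the two regimes described above. Section 4 is devoted to the convergence theorem and Section 5 to the counterexample. Three auxiliary statements of Section 2 are proved in the Appendix.

\section{Preliminaries}

Let $U$ be a compact metric space, and let $\theta\subset\R^N$ be non-empty, open, bounded and convex, with diameter $R_\theta$. We endow the set $\mathcal P(\ot)$ of probability measures on $\ot$ with the Wasserstein distance $\mathsf W_1$. For a matrix, $|\cdot|$ is the Euclidean norm of its entries. The functions $b,\sigma,h,f$ are defined on $\R^N\times U$ and take values in $\R^N$, $\R^{N\times d}$, $\R^{d'}$ and $[0,1]$, respectively. We denote by $\cW$ the set of open-loop controls, that is, of Borel maps $w:\R_+\to U$. Our assumptions are the following.

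\medskip
\noindent\textbf{(H1)} The functions $b,\sigma,h,f$ are bounded, continuous, and Lipschitz in $x$ with a constant $c>0$ independent of $u$. The derivatives $Db$ and $D\sigma$ with respect to $x$ exist and are continuous in $(x,u)$.

\smallskip
\noindent\textbf{(H2)} For all $x\in\ot$ and $w\in\cW$, the solution of the state equation in \eqref{sys} which starts from $x$ stays in $\ot$, a.s.

\smallskip
\noindent\textbf{(H3)} There is $K_z\ge0$ such that \eqref{LZ} holds for all $x,x'\in\ot$ and $u\in U$.

\begin{remark}
In \cite{BGQ,LZ} the control used at $x'$ may be chosen as a function of $(x,x',u)$. A controller who does not see the state cannot make this choice, so we use the same control at both points. In \cite{LZ}, $K_z$ is the Lipschitz constant of the driver of the cost. Here it is a free parameter, unrelated to the size of $h$.
\end{remark}

\begin{example}
Condition (H3) holds with every $K_z$ if $\sigma=0$ and $\langle x-x',b(x,u)-b(x',u)\rangle\le0$. It also holds on the unit ball, together with (H2), for
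\[
b(x,u)=A(u)x-\big(\tfrac12s(u)^2+K_zs(u)\big)x,\qquad \sigma(x,u)=s(u)\sigma_0(x).
\]
Here $A(u)+A(u)^*\le0$, $s\ge0$, and $\sigma_0$ is $1$-Lipschitz and vanishes on the unit sphere. In this example the controller can move freely between isometric motions and noisy ones.
\end{example}

We use the reference probability formulation. Let $(\xi,W,Y)$ be the coordinates on $\ot\times C(\R_+;\R^d)\times C(\R_+;\R^{d'})$, with canonical filtration $(\cF_t)$, and let $(\cY_t)$ be the filtration of $Y$. Under $\Q_\nu$ the three coordinates are independent, $\xi$ has law $\nu$, and $W,Y$ are standard Brownian motions. The set $\cU$ consists of all $U$-valued $(\cY_t)$-progressively measurable processes. For $u\in\cU$ let $X$ solve the state equation with $X_0=\xi$, and define $\Pb^u_\nu$ by
\[
\frac{d\Pb_\nu^u}{d\Q_\nu}\Big|_{\cF_t}=\Lambda_t:=\exp\Big\{\int_0^th(X_s,u_s)dY_s-\frac12\int_0^t|h(X_s,u_s)|^2ds\Big\}.
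\]
Under $\Pb^u_\nu$, the processes $W$ and $B:=Y-\int_0^\cdot h(X_s,u_s)ds$ are independent $(\cF_t)$-Brownian motions. The expectations in \eqref{val} refer to this measure. We put
\[
J_T(\nu,u):=\E^u_\nu\int_0^Tf(X_t,u_t)dt,\qquad \pi_t:=\Pb^u_\nu(X_t\in\cdot\mid\cY_t).
\]
If $\nu=\delta_x$, we write $x$ in place of $\nu$, and we regard $\Pb_x^u$ and $\Q$ as measures on the paths of $(W,Y)$. On this space the solutions $X^{x'}$, driven by the same $W$ and $u$, are defined for all starting points $x'$. Under $\Q$, conditionally on $Y$, the process $X^{x'}$ is the solution for the open-loop control $u(Y)$. In particular, it stays in $\ot$.

\begin{lemma}\label{l:cond}
Let $\tau$ be a bounded integer valued $(\cY_t)$-stopping time. Let $u^\tau\in\cU$ be the control obtained from $u_{\tau+\cdot}$ by freezing the path of $Y$ up to $\tau$. Under $\Pb_\nu^u$, the conditional law of $(X_\tau,W_{\tau+\cdot}-W_\tau,Y_{\tau+\cdot}-Y_\tau)$ is $\Pb^{u^\tau}_{X_\tau}$ given $\cF_\tau$, and it is $\Pb^{u^\tau}_{\pi_\tau}$ given $\cY_\tau$. In both cases $X_{\tau+\cdot}$ is the corresponding state process, and in the second case $\pi_{\tau+\cdot}$ is the corresponding filter.
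\end{lemma}

We now introduce the two auxiliary values. The first one is
\[
\vo^T(\nu):=\frac1T\inf_{w\in\cW}J_T(\nu,w).
\]
For $w\in\cW$ we write $\nu P_t^w$ for the law of $X_t$. By It\^o's formula and (H3), $\E|X_t^x-X_t^{x'}|^2\le|x-x'|^2$. Hence $\nu\mapsto\nu P^w_t$ is $1$-Lipschitz, and $J_T(\cdot,w)/T$ and $\vo^T$ are $c$-Lipschitz.

\begin{proposition}\label{p:ol}
Assume (H1)--(H3). As $T\to\infty$, $\vo^T$ converges uniformly to a $c$-Lipschitz function $\vo$. For every $\eps>0$ there are a constant $C$ and a Borel map $\nu\mapsto w^\nu\in\cW$ with finitely many values such that $J_T(\nu,w^\nu)\le(\vo(\nu)+\eps)T+C$ for all $\nu$ and $T$.
\end{proposition}

The second auxiliary value is the number
\[
c_*:=\inf_{T\in\mathbb N}\ \inf_{u\in\cU}\ \sup_{x\in\ot}\ \frac1TJ_T(x,u)\in[0,1].
\]

\begin{lemma}\label{l:rep}
Let $\bar c\ge0$ and $u\in\cU$, and let $\tau\ge1$ be a bounded integer valued $(\cY_t)$-stopping time. Suppose that
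\[
\E^u_x\int_0^\tau\big(f(X_t,u_t)-\bar c\big)dt\le0\quad\text{for all }x\in\ot .
\]
Then there are $\hat u\in\cU$ and $C$ such that $J_T(x,\hat u)\le\bar cT+C$ for all $x$ and $T$. In particular, $c_*\le\bar c$.
\end{lemma}

\begin{example}\label{ex:disc}
Let $\ot=[0,1]^2$, $U=[0,1]$, $b=0$, $\sigma=0$, $h=x_1$ and $f=|x_2-u|^2$. Put $\nu_\eps=\frac12(\delta_{(0,0)}+\delta_{(\eps,1)})$. For $\eps>0$ the observation eventually reveals $x_2$, so $\lambda V_\lambda(\nu_\eps)\to0$. But $\lambda V_\lambda(\nu_0)=1/4$ for all $\lambda$. Hence the limit is discontinuous, and no argument of Arzel\`a--Ascoli type is available.
\end{example}

\section{Synchronization and extinction of the noise}

Throughout this section (H1)--(H3) hold with $K_z>0$. We write $\|D\sigma\|$ for the operator norm of $D\sigma$.

\begin{lemma}\label{l:a}
There is a continuous function $a:\ot\times U\to\R_+$, which vanishes exactly where $D\sigma$ does, such that for all $x,x'\in\ot$ and $u\in U$,
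\begin{equation}\label{contr}
2\langle x-x',b(x,u)-b(x',u)\rangle+|\sigma(x,u)-\sigma(x',u)|^2\le-a(x,u)|x-x'|^2 .
\end{equation}
Consequently, with $A_t:=\int_0^ta(X^x_s,u_s)ds$,
\begin{equation}\label{super}
\E^u_x\big[e^{A_t}|X^x_t-X_t^{x'}|^2\big]\le|x-x'|^2,\qquad t\ge0,\ u\in\cU .
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x,u)$ and consider the quadratic form $Q_x(y):=-\langle y,Db\,y\rangle-\frac12|D\sigma\,y|^2$, with the derivatives taken at $(x,u)$. Letting $x'\to x$ in \eqref{LZ} gives
\[
K_z|D\sigma\,y|\,|y|\le Q_x(y)\le c|y|^2,\qquad y\in\R^N,
\]
first for $x\in\theta$ and then, by continuity, for $x\in\ot$. Choose a unit vector $e$ with $|D\sigma\,e|=\|D\sigma\|$, and put $t=K_z\|D\sigma\|/(4c)\le1/4$. For every unit vector $y$ we have $|y\pm te|\ge1/2$, so
\[
2Q_x(y)+2ct^2\ge Q_x(y+te)+Q_x(y-te)\ge\frac{K_z}2\big(|D\sigma(y+te)|+|D\sigma(y-te)|\big)\ge K_zt\|D\sigma\| .
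\]
Thus $Q_x(y)\ge K_z^2\|D\sigma\|^2|y|^2/(16c)$ for all $y$.

By Jensen's inequality, the left-hand side of \eqref{contr} is at most $-2\int_0^1Q_{x+s(x'-x)}(x-x')ds$. So \eqref{contr} holds with
\[
a(x,u):=\frac{K_z^2}{8c}\min_{x'\in\ot}\int_0^1\|D\sigma(x+s(x'-x),u)\|^2ds .
\]
This function is continuous. It is positive if $D\sigma(x,u)\ne0$, and the choice $x'=x$ shows that it vanishes otherwise. It\^o's formula gives \eqref{super}.
\end{proof}

The process $A$ is hidden, so the controller needs an observable substitute for it. For $w\in\cW$ let $z^{x,w}$ solve $\dot z=b(z,w_t)$, $z_0=x\in\ot$. This trajectory stays in $\ot$. Indeed, $\E X_t^x\in\ot$ for each constant control $u$, by convexity. Hence $\langle b(x,u),n\rangle\le0$ for every outer normal $n$ at $x$, and Gronwall's lemma applies to $\mathrm{dist}(z_t,\ot)^2$. By (H3), $|z^{x,w}_t-z_t^{x',w}|\le|x-x'|$. For $S\in\mathbb N$ we put
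\[
\rho_S(w):=\min_{x\in\ot}\int_0^S|\sigma(z_t^{x,w},w_t)|\,dt .
\]
For $u\in\cU$, the random variable $\rho_S(u)$ is $\cY_S$-measurable. The next two lemmas show that a small value of $\rho_S$ means little noise, and that a positive value means contraction.

\begin{lemma}\label{l:small}
There is a constant $C_1$ with the following property. For every $\eps>0$ there is $S\in\mathbb N$ such that, for all $\nu$ and $u$,
\[
\E^u_\nu\Big(\int_0^S|\sigma(X_t,u_t)|^2dt-C_1\rho_S(u)\Big)^+\le\eps S .
\]
\end{lemma}

\begin{proof}
Put $k=2K_z/c$, and omit $u$ from the notation. For $x,z\in\ot$, (H3) and $|\sigma(x)-\sigma(z)|\le c|x-z|$ give
\[
2\langle x-z,b(x)-b(z)\rangle+|\sigma(x)|^2\le|\sigma(x)|^2-(1+k)|\sigma(x)-\sigma(z)|^2\le-k|\sigma(x)|^2+C|\sigma(z)| .
\]
Apply It\^o's formula to $|X_t-z_t^{y,u}|^2$ for a fixed $y\in\ot$. We get
\[
k\int_0^S|\sigma(X_t)|^2dt\le R_\theta^2+C\int_0^S|\sigma(z^{y,u}_t)|dt+M^y_S,
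\]
where $M^y$ is a martingale with $\E^u_\nu|M_S^y|\le C\sqrt S$. Let $y$ run through a $\delta$-net of $\ot$ with $n_\delta$ points. For one of these points the integral on the right is at most $\rho_S(u)+c\delta S$. With $C_1=C/k$, the expectation in the statement is therefore at most $(R_\theta^2+Cc\delta S+Cn_\delta\sqrt S)/k$. It remains to choose first $\delta$ and then $S$.
\end{proof}

\begin{lemma}\label{l:large}
For all $S\in\mathbb N$ and $\rho_0>0$ there is $a_0>0$ such that $\Q(A_S\ge a_0)\ge a_0$ for all $x\in\ot$ and all $w\in\cW$ with $\rho_S(w)>\rho_0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such pairs $(x,w)$ along which $A_S\to0$ in probability. All limits below are taken along this sequence. Since $a$ vanishes only where $D\sigma$ does, compactness gives $\E\int_0^S\|D\sigma(X_t,w_t)\|^4dt\to0$.

Put $\sigma_t=\sigma(X_t,w_t)$ and $\bar\sigma_t=\E\sigma_t$. The Malliavin derivative of $X$ satisfies $\E|\mathcal D_sX_t|^4\le C$ for $s\le t\le S$, where $C$ depends only on $S$ and on the bounds in (H1); see \cite[Theorem 2.2.1]{Nu}. By the Poincar\'e inequality on Wiener space,
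\[
\E|\sigma_t-\bar\sigma_t|^2\le\E\int_0^t\|D\sigma(X_t,w_t)\|^2|\mathcal D_sX_t|^2ds\le C\big(\E\|D\sigma(X_t,w_t)\|^4\big)^{1/2}.
\]
Hence $\E\int_0^S|\sigma_t-\bar\sigma_t|^2dt\to0$.

The random vector $\int_0^S\sigma_tdW_t=X_S-x-\int_0^Sb(X_t,w_t)dt$ is bounded by a fixed constant. Its distance in $L^2$ to the centered Gaussian vector $\int_0^S\bar\sigma_tdW_t$ tends to zero. This is only possible if $\int_0^S|\bar\sigma_t|^2dt\to0$, and then $\E\int_0^S|\sigma_t|^2dt\to0$. By Gronwall's lemma, $\sup_{t\le S}\E|X_t-z_t^{x,w}|\to0$. Therefore $\rho_S(w)\le\int_0^S|\sigma(z_t^{x,w},w_t)|dt\to0$, a contradiction.
\end{proof}

Fix $S\in\mathbb N$, $\rho_0>0$, $\eta\in(0,1)$ and $R>0$. For $u\in\cU$ we define
\begin{equation}\label{kappa}
I_k:=\mathbf 1\{\rho_S(u_{kS+\cdot})>\rho_0\},\qquad \kappa:=\inf\{n\ge1:\ I_0+\dots+I_{n-1}<\eta n-R\}.
\end{equation}
Then $S\kappa$ is a $(\cY_t)$-stopping time. Up to this time the starting point has only a bounded influence, in the following sense.

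\begin{lemma}\label{l:ent}
There is a constant $C_2>0$, depending only on $S,\rho_0,\eta,R$ and the coefficients, such that for all $u\in\cU$, $x,x'\in\ot$ and $n\ge1$, with $\tau=S(\kappa\wedge n)$,
\[
{\rm(i)}\ \ \E_x^u\int_0^\tau|X_t^x-X_t^{x'}|dt\le C_2,\qquad
{\rm(ii)}\ \ \Pb^u_x(E)\log\frac1{\Pb^u_{x'}(E)}\le C_2\quad\text{for all }E\in\cF_\tau .
\]
\end{lemma}

\begin{proof}
Put $H=\exp(S\|h\|_\infty^2)$. By the Cauchy--Schwarz inequality, $\Pb^u_x(E)^2\le H\Q(E)$ and $\Q(E)^2\le H\Pb_x^u(E)$ for $E\in\cF_S$. Let $p=\Pb_x^u(I_0=1)$. Conditioning on $Y$ and using Lemma \ref{l:large}, we get $\Q(A_S\ge a_0)\ge a_0\Q(I_0=1)\ge a_0p^2/H$. Hence $\E_x^ue^{-A_S}\le1-c_1p^4$, with $c_1=(1-e^{-a_0})a_0^2H^{-3}$.

Choose $\mu\in(0,1)$ with $2\mu\le c_1(\eta/4)^4$. Distinguishing the cases $p\le\eta/4$ and $p>\eta/4$, we find
\[
\E^u_xe^{-A_S+\mu I_0}\le1-c_1p^4+2\mu p\le e^{\mu\eta/2}.
\]
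This holds for all $x$ and $u$. So Lemma \ref{l:cond} yields $\E^u_x\exp\{-A_{kS}+\mu(I_0+\dots+I_{k-1})\}\le e^{k\mu\eta/2}$, and therefore
\[
\E^u_x[e^{-A_{kS}};\,\kappa>k]\le e^{\mu R-k\mu\eta/2}.
\]
For $kS\le t<(k+1)S$, the Cauchy--Schwarz inequality and \eqref{super} now give
\[
\E^u_x\big[|X_t^x-X_t^{x'}|;\,t<S\kappa\big]\le R_\theta\,e^{\mu R/2-k\mu\eta/4}.
\]
Summation over $k$ proves (i).

By Girsanov's theorem, the relative entropy of $\Pb_x^u$ with respect to $\Pb^u_{x'}$ on $\cF_\tau$ equals
\[
\frac12\E^u_x\int_0^\tau|h(X^x_t,u_t)-h(X_t^{x'},u_t)|^2dt,
\]
which is bounded by (i). The left-hand side of (ii) is at most this entropy plus $\log2$. Enlarging $C_2$, we obtain (ii).
\end{proof}

We can now show that a low cost, obtained from one starting point by a synchronizing control, can be obtained from all starting points.

\begin{proposition}\label{p:bet}
Let $S,\rho_0,\eta,R$ be as above, and let $\bar c\in[0,1]$ and $\eps,p\in(0,1)$. There is $\delta\in(0,1)$, and for every $\ell\in\mathbb N$ there is $n_0(\ell)>\ell$, such that the following holds for $n\ge n_0(\ell)$. Put
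\[
G:=\{\kappa>n\},\qquad
\mathcal N:=\{\ell<\kappa\le n\}\cup\Big(G\cap\Big\{\int_0^{nS}f(X^x_t,u_t)dt>(\bar c-\eps)nS\Big\}\Big).
\]
If $\Pb^u_x(G)\ge p$ and $\Pb_x^u(\mathcal N)\le\delta$ for some $x\in\ot$ and $u\in\cU$, then $c_*\le\bar c$.
\end{proposition}

\begin{proof}
Put $p'=e^{-C_2/p}$, and define $\delta$ by $C_2/\log(1/\delta)=\eps p'/4$. The events $G$ and $\mathcal N$ belong to $\cF_\tau$, where $\tau=S(\kappa\wedge n)$. So Lemma \ref{l:ent}(ii), used in both directions, gives
\[
\Pb^u_{x'}(G)\ge p',\qquad \Pb^u_{x'}(\mathcal N)\le\eps p'/4\qquad\text{for every }x'\in\ot .
\]
The integral $\int_0^\tau(f(X_t^x,u_t)-\bar c)dt$ is at most $\ell S$ on $\{\kappa\le\ell\}$, at most $nS$ on $\mathcal N$, and at most $-\eps nS$ on $G\setminus\mathcal N$. These three events cover the whole space. By Lemma \ref{l:ent}(i), with $x$ and $x'$ exchanged, we conclude that
\[
\E^u_{x'}\int_0^\tau\big(f(X_t^{x'},u_t)-\bar c\big)dt\le cC_2+\ell S-\tfrac12\eps p'nS .
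\]
The right-hand side is negative for large $n$ and does not depend on $x'$. Now apply Lemma \ref{l:rep}.
\end{proof}

The last estimate of this section concerns the regime with little noise.

\begin{proposition}\label{p:quiet}
For every $\eps>0$ there are $\ell,n\in\mathbb N$ and a constant $C$ such that, with $L=n\ell$, for all $\nu$ and $u$,
\[
J_L(\nu,u)\ge\ell\sum_{k=0}^{n-1}\E^u_\nu\,\vo(\pi_{k\ell})-\eps L-C\Big(\E^u_\nu\int_0^L|\sigma(X_t,u_t)|^2dt\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{p:ol}, we can choose $\ell$ with $\vo^\ell\ge\vo-\eps/2$. We write $\E$ for $\E^u_\nu$. Let $\mu_k$ be the conditional law of $\xi$ given $\cY_{k\ell}$.

Take a finite $\delta$-net, for the supremum norm, of the $1$-Lipschitz functions on $\ot$ which vanish at a given point, and let $m_\delta$ be its size. For each $\varphi$ in the net, $\mu_k(\varphi)$ is a martingale bounded by $R_\theta$. Its increments are orthogonal, so
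\[
\sum_{k<n}\E\,\mathsf W_1(\mu_{k+1},\mu_k)\le2\delta n+m_\delta R_\theta\sqrt n .
\]
We choose $\delta$ and then $n$ so that the right-hand side is at most $\eps n/(2c)$.

Let $\widetilde X$ solve the state equation with initial value $\xi$ and control $u$, driven by a new Brownian motion independent of $(\xi,W,Y)$. Since $|\sigma(\widetilde X_t,u_t)|\le|\sigma(X_t,u_t)|+c|X_t-\widetilde X_t|$, Gronwall's lemma gives
\[
\Delta:=\sup_{t\le L}\E|X_t-\widetilde X_t|\le C\Big(\E\int_0^L|\sigma(X_t,u_t)|^2dt\Big)^{1/2}.
\]
Given $\cY_{j\ell}$, the process $\widetilde X$ on $[0,j\ell]$ is the state process for the initial law $\mu_j$ and for the realized path of $u$, viewed as an open-loop control. We use this twice. For $j=k$ it shows that $\E\,\mathsf W_1(\mu_kP^u_{k\ell},\pi_{k\ell})\le\Delta$. For $j=k+1$ it gives the first inequality in
\[
\frac1\ell\,\E\int_{k\ell}^{(k+1)\ell}f(\widetilde X_t,u_t)dt\ge\E\,\vo^\ell(\mu_{k+1}P^u_{k\ell})
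\ge\E\,\vo(\pi_{k\ell})-\frac\eps2-c\,\E\,\mathsf W_1(\mu_{k+1},\mu_k)-c\Delta .
\]
We sum over $k$ and replace $\widetilde X$ by $X$, which costs at most $cL\Delta$.
\end{proof}

\section{Convergence problem under partial observation}

\begin{theorem}\label{th:main}
Assume (H1)--(H3) with $K_z>0$. Then, for every $\nu\in\mathcal P(\ot)$,
\begin{equation}\label{rep}
\lim_{\lambda\to0^+}\lambda V_\lambda(\nu)=\lim_{T\to\infty}V^T(\nu)=w_0(\nu):=\inf_{t\in\mathbb N_0,\ u\in\cU}\E^u_\nu\big[\min\{c_*,\vo(\pi_t)\}\big].
\end{equation}
Moreover, $w_0(\nu)$ is a uniform value: for every $\eps>0$ there are a control $u\in\cU$ and a constant $C$ such that $J_T(\nu,u)\le(w_0(\nu)+\eps)T+C$ for all $T>0$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{The upper bound.}
Take a pair $(t,u)$ which attains the infimum in \eqref{rep} up to $\eps/2$. By the definition of $c_*$ and Lemma \ref{l:rep}, there is $\hat u$ with $J_T(x,\hat u)\le(c_*+\eps/2)T+C$ for all $x$ and $T$. Use $u$ up to time $t$. If $c_*\le\vo(\pi_t)$, continue with $\hat u$. Otherwise continue with the open-loop control $w^{\pi_t}$ given by Proposition \ref{p:ol} for $\eps/2$. By Lemma \ref{l:cond}, the resulting control satisfies the last assertion of the theorem.

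For every control, the normalized discounted cost equals $\lambda^2\int_0^\infty e^{-\lambda T}J_T(\nu,u)dT$, which is an average of the quantities $J_T/T$. So \eqref{rep} will follow once we have shown that
\[
\underline V:=\liminf_{T\to\infty}V^T(\nu)\ge w_0(\nu).
\]

\noindent\textbf{Step 2.} \emph{A stationary limit.}
Choose integers $n_i\to\infty$ and controls $u^i$ with $J_{n_i}(\nu,u^i)/n_i\to\underline V$. Under $\Pb^{u^i}_\nu$, consider the sequence $\zeta_k=(f_k,s_k,v_k,(\rho_{S,k})_{S\ge1})$, $k\ge0$, where
\[
f_k=\int_k^{k+1}f(X_t,u^i_t)dt,\quad s_k=\int_k^{k+1}|\sigma(X_t,u^i_t)|^2dt,\quad v_k=\vo(\pi_k),\quad\rho_{S,k}=\rho_S(u^i_{k+\cdot}).
\]
The $\zeta_k$ take values in a fixed compact metrizable space. Let $\bP^i$ be the average over $t\in\{0,\dots,n_i-1\}$ of the laws of $(\zeta_{t+k})_{k\ge0}$. Along a subsequence, $\bP^i$ converges weakly to a probability measure $\bP$ which is invariant under the shift $\mathsf T$. We keep the same symbols for the coordinates. By construction,
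\begin{equation}\label{stat}
\bE f_0=\underline V,\qquad\bE\min\{c_*,v_0\}\ge w_0(\nu).
\end{equation}
By Birkhoff's theorem, $\bar f:=\lim_n\frac1n\sum_{k<n}f_k$ exists $\bP$-a.s. The event
\[
F:=\{\rho_{S,k}=0\text{ for all }S\ge1,\ k\ge0\}
\]
is invariant up to a null set, because $F\subset\mathsf T^{-1}F$.

\medskip
\noindent\textbf{Step 3.} \emph{We have $\bar f\ge c_*$ a.s.\ on $F^c$.}
Suppose not. By stationarity, there are $S$, $\rho_0>0$, $\bar c\in(0,c_*)$ and $\eps\in(0,1)$ with
\[
\bP(\rho_{S,0}>\rho_0,\ \bar f<\bar c-\eps)>0 .
\]
Put $I_k=\mathbf 1\{\rho_{S,kS}>\rho_0\}$ and $\bar I=\lim_n\frac1n\sum_{k<n}I_k$. The limit $\bar I$ is the conditional expectation of $I_0$ given the $\mathsf T^S$-invariant events, so it is positive a.s.\ on $\{I_0=1\}$. Hence, for small $\eta>0$, the $\mathsf T^S$-invariant event
\[
E:=\{\bar I>\eta,\ \bar f<\bar c-\eps\}
\]
has positive probability. We choose the parameters outside countable sets, so that $\rho_0$ is not an atom of $\rho_{S,0}$, $\eta$ is not an atom of $\bar I$, and $\bar c-\eps$ is not an atom of $\bar f$ or of any finite average of the $f_k$.

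Define $\kappa$ from the $I_k$ as in \eqref{kappa}. On $E$ the sequence $\sum_{k<n}I_k-\eta n$ is bounded below. So we can fix $R$ and $p>0$ with $\bP(E,\kappa=\infty)\ge2p$. Let $\delta$ be given by Proposition \ref{p:bet}, and put $\delta'=p\delta/5$. Choose $\ell$, and then $n\ge n_0(\ell)$, such that
\[
\bP(\ell<\kappa<\infty)<\delta',\qquad\bP\Big(E,\ \sum_{j<nS}f_j>(\bar c-\eps)nS\Big)<\delta'.
\]
The events $G$ and $\mathcal N$ of Proposition \ref{p:bet} can be read from the sequence $\zeta$, and they satisfy $\bP(E\cap G)\ge2p$ and $\bP(E\cap\mathcal N)<2\delta'$. Finally, choose $m$ so large that
\[
E_m:=\Big\{\sum_{k<m}I_k>\eta m,\ \sum_{j<mS}f_j<(\bar c-\eps)mS\Big\}
\]
satisfies $\bP(E\triangle E_m)<\delta'$. Since $E$ and $\bP$ are invariant under $\mathsf T^{mS}$,
\[
\bE\Big[\mathbf 1_{E_m}\cdot\big(\mathbf 1_G-p-\delta^{-1}\mathbf 1_{\mathcal N}\big)\circ\mathsf T^{mS}\Big]\ge2p-\delta'-p-3\delta'/\delta>0 .
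\]
The integrand is bounded and $\bP$-a.s.\ continuous. So its expectation is also positive under some $\bP^i$, and hence under the law of $(\zeta_{t+k})_{k\ge0}$ for some $i$ and $t$. For this sequence the event $E_m$ belongs to $\cF_{t+mS}$. Conditioning on $\cF_{t+mS}$ and using Lemma \ref{l:cond}, we find $x\in\ot$ and $u\in\cU$ with
\[
\Pb^u_x(G)>p+\delta^{-1}\Pb^u_x(\mathcal N).
\]
Thus $\Pb^u_x(G)\ge p$ and $\Pb^u_x(\mathcal N)\le\delta$. Proposition \ref{p:bet} gives $c_*\le\bar c$, a contradiction.

\medskip
\noindent\textbf{Step 4.} \emph{We have $\bE[f_0;F]\ge\bE[v_0;F]$.}
Given $\eps>0$, take $S$ from Lemma \ref{l:small}. By Lemma \ref{l:cond} and weak convergence,
\[
\bE(s_0+\dots+s_{S-1}-C_1\rho_{S,0})^+\le\eps S .
\]
Restricting to the invariant event $F$, we get $\bE[s_0;F]\le\eps$. Hence $\bE[s_0;F]=0$.

Again let $\eps>0$, and take $\ell,n,L,C$ from Proposition \ref{p:quiet}. For $\delta>0$ there are $m$ and a continuous $[0,1]$-valued function $\varphi$ of $(\rho_{S,k})_{S+k\le m}$ with $\bE|\varphi-\mathbf 1_F|\le\delta$. Evaluated at $(\zeta_{t+k})_{k\ge0}$, this function is $\cY_{t+m}$-measurable. We apply Proposition \ref{p:quiet} conditionally on $\cY_{t+m}$, multiply by $\varphi$, and average over $t$. The Cauchy--Schwarz inequality and weak convergence give
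\[
\bE\Big[\varphi\sum_{j<L}f_{m+j}\Big]\ge\ell\sum_{k<n}\bE[\varphi\,v_{m+k\ell}]-\eps L-C\Big(\bE\Big[\varphi\sum_{j<L}s_{m+j}\Big]\Big)^{1/2}.
\]
Replacing $\varphi$ by $\mathbf 1_F$ causes an error which tends to zero with $\delta$, uniformly in $m$. Since $F$ is invariant and $\bE[s_0;F]=0$, we obtain $\bE[f_0;F]\ge\bE[v_0;F]-\eps$. This proves the claim, as $\eps$ is arbitrary.

\medskip
\noindent\textbf{Step 5.} By \eqref{stat} and Steps 3 and 4,
\[
\underline V=\bE[\bar f;F^c]+\bE[f_0;F]\ge c_*\bP(F^c)+\bE[v_0;F]\ge\bE\min\{c_*,v_0\}\ge w_0(\nu).\qedhere
\]
\end{proof}

\section{Non-existence of the limit value for $K_z=0$}

Let $\mathbb D\subset\mathbb C$ be the closed unit disc and $\mathbb T$ its boundary. We take $\ot=\mathbb D^3\times[0,1]\subset\R^7$ and $U=\mathbb D$. Given $\alpha,\beta\in(0,1)$, the state $X=(Z^1,Z^2,Z^3,r)$ solves
\begin{equation}\label{cex}
\begin{aligned}
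dZ^1_t&=-\tfrac12Z^1_t\,dt+iZ^1_t\,dW^1_t,\\
dZ^2_t&=-\tfrac12(\alpha^2+r_t^6)Z^2_t\,dt+iZ^2_t\,(\alpha\,dW^1_t+r_t^3\,dW^2_t),\\
dZ^3_t&=-\tfrac12\beta^2Z^3_t\,dt+i\beta Z^3_t\,dW^1_t,\\
dr_t&=-r_t^5\,dt ,
\end{aligned}
\end{equation}
where $W^1,W^2$ are real Brownian motions. For $\gamma>0$, the observation function and the cost are
\[
h(x)=\gamma\,(z_1,z_2,r^2z_3)\in\mathbb C^3,\qquad f(x,u)=|z_3-u|^2 .
\]
So $Y^k$ and $B^k$, $k=1,2,3$, are complex valued. We cut the coefficients off outside $\ot$, and we ignore the harmless factor $1/4$ which would give $f\le1$. For initial laws on $\mathbb T^3\times\{1\}$, the limit value is $0$ if $X$ is observed, and it is $1$ if nothing is observed.

\begin{theorem}\label{th:cex}
The system \eqref{cex} satisfies (H1), (H2), and (H3) with $K_z=0$. For all $\gamma>0$ and $\eta\in(0,1)$ there are $\alpha,\beta\in(0,1)$ with the following properties.

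{\rm(i)} For every initial law on $\mathbb T^3\times[0,1]$, the law of $X_t$ converges weakly to the Haar measure of $\mathbb T^3\times\{0\}$.

{\rm(ii)} For every initial law $\nu$ on $\mathbb T^3\times\{1\}$, including the Dirac measures,
\[
\liminf_{\lambda\to0^+}\lambda V_\lambda(\nu)\le\eta,\qquad\limsup_{\lambda\to0^+}\lambda V_\lambda(\nu)=1,
\]
and the same holds for $V^T(\nu)$ as $T\to\infty$.
\end{theorem}

The idea is as follows. For long periods, $Z^3$ moves almost exactly like a character of $(Z^1,Z^2)$ of very high degree, and this character can be estimated. The weak signal $r^2Z^3$ then suffices to find the remaining constant factor. But each time a new character becomes necessary, its high degree amplifies the small noise $r^3dW^2$ so much that the knowledge of $Z^3$ is lost.

\begin{proof}
\textbf{Step 1.} \emph{The assumptions.}
We have
\begin{equation}\label{sol}
Z^1_t=Z^1_0e^{iW^1_t},\qquad Z^2_t=Z_0^2\exp\Big(i\alpha W^1_t+i\int_0^tr_s^3dW^2_s\Big),\qquad Z_t^3=Z_0^3e^{i\beta W_t^1},
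\end{equation}
and $r$ stays in $[0,1]$. So $\ot$ is invariant. A direct computation gives
\[
2\langle x-x',b(x)-b(x')\rangle+|\sigma(x)-\sigma(x')|^2=(r^3-r'^3)^2\,\mathrm{Re}(z_2\overline{z_2'})-2(r-r')(r^5-r'^5).
\]
This is nonpositive on $\ot$, because $(r^3-r'^3)^2\le\frac95(r-r')(r^5-r'^5)$ by the Cauchy--Schwarz inequality.

For $r_0=1$ we have $r_t=(1+4t)^{-1/4}$. Hence $\int_0^\infty r_t^6dt<\infty$ and $\int_0^\infty r_t^4dt=\infty$. The control does not affect $(X,Y)$, so $u_t=\E[Z^3_t|\cY_t]$ is optimal. Therefore $\lambda V_\lambda(\nu)$ and $V^T(\nu)$ are the Abel and Ces\`aro means of
\[
e(t):=\E\big|Z_t^3-\E[Z^3_t|\cY_t]\big|^2=1-\E\big|\E[Z_t^3|\cY_t]\big|^2\in[0,1].
\]

\noindent\textbf{Step 2.} \emph{Choice of $\alpha$ and $\beta$.}
We choose inductively fifth powers of integers $N_j\ge32$ with $N_{j+1}\ge N_j^2$. Each $N_j$ has to satisfy finitely many lower bounds, stated below. They depend only on $\gamma$, $\eta$, $j$ and $N_1,\dots,N_{j-1}$. Put $q_1=2$, $q_{j+1}=q_jN_j$, and
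\[
\alpha=\sum_{j\ge1}\frac1{q_j},\qquad p_j=\sum_{l\le j}\frac{q_j}{q_l},\qquad\epsilon_j=q_j\alpha-p_j,\qquad a_j=N_j^{2/5},\qquad\beta=\sum_{j\ge1}a_j\epsilon_j .
\]
Then $a_j$ and $p_j\le q_j$ are positive integers, $1/N_j\le\epsilon_j\le2/N_j$, and $\alpha,\beta\in(0,1)$. Since $q_j\epsilon_l\equiv q_l\epsilon_j$ modulo $1$, we have
\[
q_j\beta\equiv\delta_j:=\epsilon_j\sum_{l\le j}a_lq_l+q_j\sum_{l>j}a_l\epsilon_l\pmod 1,\qquad
a_j\epsilon_j\le\delta_j\le(2j+4)q_jN_j^{-3/5}.
\]
We take $N_j$ so large that the last bound is at most $1/(2j)$. Then
\begin{equation}\label{slip}
|e^{2\pi iq_j\beta}-1|\ge4\delta_j\ge4N_j^{-3/5}.
\end{equation}

Suppose that $m_1+m_2\alpha+m_3\beta=0$ with integers $m_k$. Then $m_2\epsilon_j+m_3\delta_j$ is an integer which tends to zero, so it vanishes for large $j$. As $\delta_j/\epsilon_j\to\infty$, all the $m_k$ are zero. By \eqref{sol}, the expectation of every nontrivial character of $(Z^1_t,Z^2_t,Z^3_t)$ therefore tends to zero. Since $r_t\to0$, this proves (i).

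From now on $\nu$ is as in (ii), and $\|\cdot\|$ denotes the norm of $L^2(\Pb)$.

\medskip
\noindent\textbf{Step 3.} \emph{Periods with a small error.}
Let $\chi_j(t)=(Z^2_t)^{q_j}(\overline{Z^1_t})^{p_j}$. We drop the index $j$ for the moment. By \eqref{sol},
\begin{equation}\label{chi}
\chi(t)=\chi(s)\exp\Big(i\epsilon(W^1_t-W^1_s)+iq\int_s^tr_v^3dW_v^2\Big).
\end{equation}
Consider the statistic
\[
\Sigma_s=(Y^2_{s+1}-Y^2_s)^q\,\big(\overline{Y^1_{s+1}-Y^1_s}\big)^p .
\]
If $g$ is a rotation invariant complex Gaussian variable, then $\E(z+g)^q=z^q$. Integrating first over $B^1$ and $B^2$, we therefore get $\E[\Sigma_s|\cF_s]=k_s\chi(s)$, with the deterministic factor
\[
k_s=\gamma^{p+q}\,\E\Big[\Big(\int_s^{s+1}Z^2_v\overline{Z_s^2}\,dv\Big)^q\Big(\int_s^{s+1}\overline{Z^1_v}Z^1_s\,dv\Big)^p\Big].
\]
Write the product as an integral over $[s,s+1]^{p+q}$. The integrand has the form $e^{iG}$, where $G$ is a centered Gaussian variable with standard deviation at most $3q$. Hence $k_s\ge\gamma^{p+q}e^{-9q^2/2}$. So $\|\Sigma_s/k_s\|$ is bounded in terms of $q$ and $\gamma$ only.

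For $t\ge N^2$, put $\Xi_t=\frac1N\sum_{l=1}^N\Sigma_{t-l}/k_{t-l}$. The variables $\Sigma_{t-l}/k_{t-l}-\chi(t-l)$ are orthogonal. Moreover $r^6\le N^{-2}$ on $[t-N,t]$, so \eqref{chi} gives $\|\chi(t-l)-\chi(t)\|^2\le(4+q^2)/N$. Thus $\|\Xi_t-\chi(t)\|\le C_jN^{-1/2}$, where $C_j$ depends only on $q_j$ and $\gamma$. The projection $\hat\chi_j(t)$ of $\Xi_t$ on $\mathbb T$ is $\cY_t$-measurable, and its error is at most twice as large. We require that $2C_jN_j^{-1/10}\le2^{-j-1}\sqrt\eta$.

Put $\Psi_J=\prod_{j\le J}\chi_j^{a_j}$ and $\hat\Psi_J=\prod_{j\le J}\hat\chi_j^{a_j}$. All factors have modulus one, so
\begin{equation}\label{Psi}
\|\hat\Psi_J(t)-\Psi_J(t)\|\le\sum_{j\le J}2a_jC_jN_j^{-1/2}\le\tfrac12\sqrt\eta,\qquad t\ge N_J^2 .
\end{equation}
The quotient $\Gamma_t=Z^3_t\overline{\Psi_J(t)}$ satisfies
\[
\Gamma_t=\Gamma_s\exp\Big(i\beta_J(W^1_t-W^1_s)-ib_J\int_s^tr_v^3dW^2_v\Big),
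\]
where $\beta_J=\sum_{j>J}a_j\epsilon_j\le4N_{J+1}^{-3/5}$ and $b_J=\sum_{j\le J}a_jq_j$. Choose $T_J\ge N_J^2$ with $b_J^2\int_{T_J}^\infty r_t^6dt\le1/J$. Then choose $T_J'$ with $m_J:=\int_{T_J}^{T_J'}r_t^4dt\ge J/\gamma^2$. We require that $N_{J+1}\ge JT_J'$. For $s,t\in[T_J,N_{J+1}]$ we then have
\[
\|\Gamma_t-\Gamma_s\|^2\le16N_{J+1}^{-1/5}+1/J .
\]
We estimate $\Gamma$ by
\[
\hat\Gamma:=\frac1{\gamma m_J}\int_{T_J}^{T_J'}r_s^2\,\overline{\hat\Psi_J(s)}\,dY^3_s
=\frac1{m_J}\int_{T_J}^{T_J'}r_s^4\,\Gamma_s\Psi_J(s)\overline{\hat\Psi_J(s)}\,ds+\frac1{\gamma m_J}\int_{T_J}^{T_J'}r_s^2\,\overline{\hat\Psi_J(s)}\,dB^3_s .
\]
The last term has norm at most $\sqrt{2/J}$. By \eqref{Psi}, $\|\hat\Gamma-\Gamma_t\|\le\frac12\sqrt\eta+o(1)$ as $J\to\infty$, uniformly in $t\in[T_J',N_{J+1}]$. For such $t$, the variable $\hat\Gamma\hat\Psi_J(t)$ is a $\cY_t$-measurable estimator of $Z^3_t=\Gamma_t\Psi_J(t)$. Using \eqref{Psi} once more, we obtain
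\begin{equation}\label{good}
\limsup_{J\to\infty}\ \sup\{e(t):\ T_J'\le t\le N_{J+1}\}\le\eta .
\end{equation}

\noindent\textbf{Step 4.} \emph{Periods with a large error.}
Fix $j\ge2$, and write $q,\epsilon,N$ for $q_j,\epsilon_j,N_j$. Put $H=\exp(4\pi^2q^2+4\pi^2+8\gamma^2)$. We require that
\[
N^{1/20}\ge j^2H,\qquad(1+4N^{13/10})^{-3/4}\ge2/N .
\]
The second condition ensures that $r^3\ge\epsilon$ on $[0,N^{13/10}]$.

Let $[s,s+1]$ be contained in this interval. For $v\in[0,1]$ and $k=1,2$, put
\[
\omega^k_v=W^k_{s+v}-W^k_s,\qquad z^k_v=Z^k_{s+v}\overline{Z^k_s},\qquad y^k_v=\overline{Z_s^k}\,(Y^k_{s+v}-Y^k_s).
\]
The path $z$ is a function of $\omega$. Given $\omega$, the process $y$ is a Brownian motion with drift $\gamma z$. By rotation invariance, the pair $(\omega,y)$ is independent of $\cF_s$. Let $\mathsf P$ be its law, and let $\mathcal O_s=(z^1_1,z^2_1,y)$. We claim that
\begin{equation}\label{block}
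\varrho_s:=\E\big|\E[e^{i\beta\omega^1_1}\mid\mathcal O_s]\big|\le1-\frac{N^{-6/5}}{2H}.
\end{equation}

To see this, consider the translation
\[
\Theta:\quad\omega^1_v\mapsto\omega^1_v+2\pi qv,\qquad\omega^2_v\mapsto\omega_v^2-2\pi\epsilon\int_0^vr_{s+v'}^{-3}dv',\qquad y\mapsto y .
\]
Since $q\alpha-\epsilon$ is an integer, $\Theta$ leaves $\mathcal O_s$ unchanged. It multiplies $e^{i\beta\omega_1^1}$ by $e^{2\pi iq\beta}$. Under the image $\mathsf P^*$ of $\mathsf P$ by $\Theta$, the processes $\omega^1$ and $\omega^2$ have deterministic drifts bounded by $2\pi q$ and $2\pi$. Given $\omega$, the drift of each $y^k$ differs by at most $2\gamma$ from its drift under $\mathsf P$. By the Cameron--Martin formula, $d\mathsf P^*/d\mathsf P$ has second moment at most $H$.

Choose a function $\phi(\mathcal O_s)$ of modulus one with $\varrho_s=\mathrm{Re}\,\E[\overline{\phi}\,e^{i\beta\omega_1^1}]$, and put $g=|e^{i\beta\omega^1_1}-\phi|$. Then $1-\varrho_s=\frac12\E g^2$. By \eqref{slip}, $g+g\circ\Theta\ge4N^{-3/5}$. So the event $E=\{g\ge2N^{-3/5}\}$ satisfies
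\[
1\le\mathsf P(E)+\mathsf P^*(E)\le2\sqrt{H\,\mathsf P(E)}.
\]
Hence $\mathsf P(E)\ge1/(4H)$, which proves \eqref{block}.

Now let $t\in[N^{5/4},N^{13/10}]$ and $n=\lfloor t/j\rfloor\ge t/(2j)$. We have
\[
1-e(t)\le\E\big|\E[Z_t^3|\cY_t]\big|=\sup_\phi\mathrm{Re}\,\E[\overline\phi Z_t^3],
\]
where $\phi$ runs over the functionals of $Y|_{[0,t]}$ which are bounded by one. On $[t-n,t]$, replace the increments of $Y^3$ by those of $B^3$. By Girsanov's theorem and Pinsker's inequality, this changes the supremum by at most $\gamma(\int_{t-n}^tr_s^4ds)^{1/2}\le\gamma/(2\sqrt{j-1})$.

The modified observation is a function of $\cF_{t-n}$, of $\mathcal O_{t-n},\dots,\mathcal O_{t-1}$, and of the increments of $B^3$ after $t-n$. The pairs $(\omega,y)$ of the $n$ unit intervals, these increments, and $\cF_{t-n}$ are mutually independent. Hence the conditional expectation of $Z_t^3$ given all this information is the product of $Z^3_{t-n}$ and of the $n$ independent conditional expectations in \eqref{block}. Its $L^1$-norm equals
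\[
\prod_{l=1}^n\varrho_{t-l}\le\exp\Big(-\frac{nN^{-6/5}}{2H}\Big)\le\exp\Big(-\frac{N^{1/20}}{4jH}\Big)\le e^{-j/4}.
\]
We conclude that
\begin{equation}\label{bad}
\lim_{j\to\infty}\ \inf\{e(t):\ N_j^{5/4}\le t\le N_j^{13/10}\}=1 .
\end{equation}

\noindent\textbf{Step 5.} The intervals in \eqref{good} and in \eqref{bad} have the form $[s_j,t_j]$ with $t_j/s_j\to\infty$. The Ces\`aro mean with $T=t_j$ and the Abel mean with $\lambda=(s_jt_j)^{-1/2}$ give them a weight which tends to one. Since $0\le e\le1$, assertion (ii) follows.
\end{proof}

\begin{remark}
Theorems \ref{th:main} and \ref{th:cex} decide the question for every value of $K_z$, under the smoothness and convexity assumed in Section 2. They do not cover the intermediate condition obtained from \eqref{LZ} by putting $K_z=0$ and replacing $\frac12$ by a larger constant. We do not know whether it implies convergence. Nonlinear recursive costs as in \cite{LZ} are not treated here either.
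\end{remark}

\section{Appendix: Proofs of the auxiliary statements of Section 2}

\begin{proof}[Proof of Lemma \ref{l:cond}]
It suffices to consider a constant time $\tau=t$. Under $\Q_\nu$, the increments of $(W,Y)$ after $t$ form a Brownian motion independent of $\cF_t$. By pathwise uniqueness, given $\cF_t$, the process $X_{t+\cdot}$ solves the state equation driven by these increments, with initial value $X_t$ and control $u^t$. This is the pseudo-Markov property of \cite{CTT}. The ratio $\Lambda_{t+\cdot}/\Lambda_t$ is the density process for these data. Bayes' formula gives the conditional law given $\cF_t$.

Since $u^t$ depends only on $Y|_{[0,t]}$, the conditional law given $\cY_t$ is $\int\Pb^{u^t}_x\pi_t(dx)=\Pb^{u^t}_{\pi_t}$. The statement on the filter follows, because $\cY_{t+s}$ is generated by $\cY_t$ and the increments of $Y$ on $[t,t+s]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ol}]
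We use the following result of Renault \cite[Corollary 3.9]{Re}. Let $Z$ be a precompact metric space and let $g:Z\to[0,1]$ be uniformly continuous. Let $\Phi$ be a correspondence on $Z$ with non-empty values such that, for all $z,z'\in Z$ and $z_1\in\Phi(z)$, some $z_1'\in\Phi(z')$ satisfies $d(z_1,z_1')\le d(z,z')$. Then the supremum of $\frac1n\sum_{k=1}^ng(z_k)$ over the plays $z_k\in\Phi(z_{k-1})$ converges uniformly in $z_0$. Moreover, for all $z_0$ and $\eps>0$ there is a play whose averages have a lower limit within $\eps$ of this limit.

We take $Z=\mathcal P(\ot)\times[0,1]$ with the distance $\max\{\mathsf W_1(\nu,\nu'),|s-s'|/c\}$, and
\[
g(\nu,s)=1-s,\qquad\Phi(\nu,s)=\{(\nu P_1^w,J_1(\nu,w)):\ w\in\cW\}.
\]
The hypothesis on $\Phi$ holds because the same $w$ can be used at both points. So $\vo^T$ converges uniformly. Moreover, for each $\nu$ there is $w$ with $J_T(\nu,w)\le(\vo(\nu)+\eps/2)T+C$ for all $T$. By the Lipschitz bounds, the same $w$ works with $\eps$ in a neighborhood of $\nu$. Finitely many such neighborhoods cover $\mathcal P(\ot)$.
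\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rep}]
Let $\tau\le L$. The control $\hat u$ follows $u$ up to $\tau_1=\tau$. It then starts $u$ and $\tau$ afresh on the increments of $Y$, which defines $\tau_2$, and so on. Put $\tau_0=0$. By Lemma \ref{l:cond},
\[
\E^{\hat u}_x\Big[\mathbf 1_{\{\tau_k<T\}}\int_{\tau_k}^{\tau_{k+1}}\big(f(X_t,\hat u_t)-\bar c\big)dt\Big]\le0,\qquad k\ge0 .
\]
Only the indices $k<T$ contribute, and the first $\tau_k$ with $\tau_k\ge T$ is at most $T+L$. Summing over $k$ and using $f\ge0$, we get $J_T(x,\hat u)\le\bar c(T+L)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} D. V. Anosov, A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970), 1--35.
\bibitem{AM} R. J. Aumann, M. Maschler, Repeated Games with Incomplete Information, MIT Press, 1995.
\bibitem{BCL} P. Baxendale, P. Chigansky, R. Liptser, Asymptotic stability of the Wonham filter: ergodic and nonergodic signals, SIAM J. Control Optim. 43 (2004), 643--669.
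\bibitem{Bo1} V. S. Borkar, The value function in ergodic control of diffusion processes with partial observations, Stochastics Stochastics Rep. 67 (1999), 255--266.
\bibitem{Bo2} V. S. Borkar, Dynamic programming for ergodic control with partial observations, Stochastic Process. Appl. 103 (2003), 293--310.
\bibitem{BB} V. S. Borkar, A. Budhiraja, A further remark on dynamic programming for partially observed Markov processes, Stochastic Process. Appl. 112 (2004), 79--93.
\bibitem{BGQ} R. Buckdahn, D. Goreac, M. Quincampoix, Existence of asymptotic values for nonexpansive stochastic control systems, Appl. Math. Optim. 70 (2014), 1--28.
\bibitem{BLQR} R. Buckdahn, J. Li, M. Quincampoix, J. Renault, Representation formulas for limit values of long run stochastic optimal controls, SIAM J. Control Optim. 58 (2020), 1846--1873.
\bibitem{BLZ} R. Buckdahn, J. Li, N. Zhao, Representation of limit values for nonexpansive stochastic differential games, J. Differential Equations 276 (2021), 187--227.
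\bibitem{CSZ} K. Chatterjee, R. Saona, B. Ziliotto, Finite-memory strategies in POMDPs with long-run average objectives, Math. Oper. Res. 47 (2022), 100--119.
\bibitem{CTT} J. Claisse, D. Talay, X. Tan, A pseudo-Markov property for controlled diffusion processes, SIAM J. Control Optim. 54 (2016), 1017--1029.
\bibitem{DKY} Y. E. Demirci, A. D. Kara, S. Y\"uksel, Average cost optimality of partially observed MDPs: contraction of non-linear filters, optimal solutions and approximations, arXiv:2312.14111.
\bibitem{Ku} H. Kunita, Asymptotic behavior of the nonlinear filtering errors of Markov processes, J. Multivariate Anal. 1 (1971), 365--393.
\bibitem{LZ} J. Li, N. Zhao, Representation of asymptotic values for nonexpansive stochastic control systems, arXiv:1708.02335.
\bibitem{Nu} D. Nualart, The Malliavin Calculus and Related Topics, 2nd ed., Springer, 2006.
\bibitem{QR} M. Quincampoix, J. Renault, On the existence of a limit value in some nonexpansive optimal control problems, SIAM J. Control Optim. 49 (2011), 2118--2132.
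\bibitem{Re} J. Renault, Uniform value in dynamic programming, J. Eur. Math. Soc. 13 (2011), 309--330.
\bibitem{RSV} D. Rosenberg, E. Solan, N. Vieille, Blackwell optimality in Markov decision processes with partial observation, Ann. Statist. 30 (2002), 1178--1193.
\bibitem{TvH} X. T. Tong, R. van Handel, Conditional ergodicity in infinite dimension, Ann. Probab. 42 (2014), 2243--2313.
\bibitem{vH} R. van Handel, On the exchange of intersection and supremum of $\sigma$-fields in filtering theory, Israel J. Math. 192 (2012), 763--784.
\bibitem{VZ} X. Venel, B. Ziliotto, Strong uniform value in gambling houses and partially observable Markov decision processes, SIAM J. Control Optim. 54 (2016), 1983--2008.
\end{thebibliography}

\end{document}
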